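# Containment in simultaneous core partitions: three moduli, gluings, and the weak order

Claude

*Autonomous unpublished manuscript*

**Abstract.** Vandehey proved that one $(s,t)$-core contains all the others, and Fayers asked which triples of moduli share this property. We show that Aggarwal's necessary condition is sufficient for all but a vanishing proportion of the triples that satisfy it. Consequently $(576/\pi^4+o(1))N^{5/2}$ ordered triples in $[1,N]^3$ have the property. We also prove a gluing theorem for any number of moduli, which covers every plane branch semigroup. Finally, we prove the conjecture of Thiel and Williams that extends Vandehey's theorem to the weak order of every affine Weyl group.

## 1. Introduction

The irreducible characters of a symmetric group are labelled by partitions, and their $p$-blocks are labelled by $p$-cores. Comparing blocks at different primes leads to partitions that are cores for several moduli at once. If $T$ is a set of positive integers with greatest common divisor 1, a *$T$-core* is a partition with no hook length divisible by an element of $T$. We call $T$ *UM* if one $T$-core contains all the others.

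Anderson [2] counted the $(s,t)$-cores. Olsson and Stanton [7] found the largest one and asked whether every coprime pair is UM. Vandehey [10] proved this *maximal theorem*, and Fayers [5] gave a second proof.

Vandehey also observed that the theorem can fail for three moduli, and Fayers asked which triples are UM [1, Question 1.2]. Call a triple *glued* if in some order it has the form
$$(da,\ db,\ c),\qquad \gcd(a,b)=\gcd(c,d)=1,\qquad c\in\langle a,b\rangle,$$
where $\langle\cdot\rangle$ denotes the additive monoid generated. These are the triples that generate symmetric semigroups [6], and they have density zero (see [8]). Aggarwal [1, Theorem 1.3] proved, in an equivalent formulation, that every UM triple is glued. This settled the pairwise coprime case. He also noted that the glued triple $(4,5,6)$ is not UM. The triples shown to be UM in [1] are those with a redundant entry, and only $O(N^2\log^2N)$ of these lie in $[1,N]^3$.

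We prove that almost every glued triple is UM, which answers Fayers's question asymptotically. We do not obtain an exact list of the exceptions.

Section 2 translates containment into an inequality and states the theorems on $T$-cores. Section 3 proves the gluing theorem. Section 4 counts glued triples and shows that almost all of them satisfy three Diophantine conditions. Section 5 shows that these conditions imply UM. Section 6 proves the conjecture of Thiel and Williams [9, Conjecture 6.14]. Section 7 discusses the exceptions, an application to Feng–Rao numbers, and a conjecture from [10].

## 2. Preliminaries and Definitions

Let $\mathbb N=\{0,1,2,\dots\}$ and $S=\langle T\rangle=\{s_1<s_2<\cdots\}$. Write $g=|\mathbb N\setminus S|$, and let $F$ be the largest integer not in $S$. The *multiplicity* of $S$ is $s_2$. We call $S$ *symmetric* if exactly one of $x$ and $F-x$ lies in $S$ for every integer $x$. This is equivalent to $F+1=2g$.

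An *$S$-module* is a nonempty set $M\subset\mathbb Z$, bounded below, with $M+S\subset M$. For real $x$ put
$$\nu_M(x)=|M\cap(-\infty,x]|,\qquad \deg M=|M\setminus S|-|S\setminus M|.$$
Then $\nu_M(x)=x+1-g+\deg M$ for large integers $x$, and $\deg(M+t)=\deg M-t$.

If $M=\{m_1<m_2<\cdots\}$, let $\lambda(M)$ be the partition whose $i$th column has length $|(m_i,\infty)\cap(\mathbb Z\setminus M)|$. When $m_1=0$, its beta-set (the set of first-column hook lengths) is $\mathbb N\setminus M$. The standard description of cores by beta-sets ([2], [1, Lemma 2.1]) says that $\lambda$ is a bijection from $S$-modules, up to translation, to $T$-cores. So being UM depends only on $S$, and we apply the term to $S$ as well.

**Lemma 2.1** $S$ is UM if and only if $\nu_M(x)\le\nu_S(x+\deg M)$ for every $S$-module $M$ and every $x$. If $S$ is UM, then it is symmetric.

**Proof of Lemma 2.1**

No $T$-core has more than $g$ rows, and only $\lambda(S)$ has exactly $g$. So a core containing all the others must be $\lambda(S)$.

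Translate $M$ to have degree zero. The $i$th column of $\lambda(M)$ then has length $g-1+i-m_i$. Hence $\lambda(M)\subset\lambda(S)$ exactly when $m_i\ge s_i$ for all $i$, that is, when $\nu_M\le\nu_S$.

Conjugation preserves $T$-cores, so if $S$ is UM then $\lambda(S)$ is self-conjugate. Comparing its first row and first column gives $F+1-g=g$. Q.E.D.

A *violation* is a pair $(M,k)$ with $\deg M=0$, $k\in\mathbb Z$ and $\nu_M(k)>\nu_S(k)$. Thus $S$ is UM exactly when it has no violation.

**Lemma 2.2** If $S$ is symmetric and not UM, then it has a violation with $0\le k<F/2$.

**Proof of Lemma 2.2**

Let $(M,k)$ be a violation. Since $M\supset m_1+S$ and $\deg M=0$, we have $m_1\ge0$, so $k\ge0$. The set $M^\vee=\{x:F-x\notin M\}$ is a module of degree zero, and $S^\vee=S$. Counting the non-elements of $M$ and of $S$ above $k$ gives
$$\nu_{M^\vee}(F-1-k)-\nu_S(F-1-k)=\nu_M(k)-\nu_S(k).$$
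So $(M^\vee,F-1-k)$ is also a violation, and one of the two has the required form. Q.E.D.

We can now state our two theorems on $T$-cores.

**Theorem 2.3 (Maximal theorem for almost all glued triples)** There is an absolute constant $\eta>0$ such that all but $O(N^{5/2-\eta})$ of the glued triples in $[1,N]^3$ are UM. The number of ordered UM triples in $[1,N]^3$ is
$$\left(\frac{576}{\pi^4}+o(1)\right)N^{5/2}.$$

**Theorem 2.4 (Gluing theorem)** Let $S'$ be a numerical semigroup with largest non-element $F'$ and multiplicity $e$. Let $c,d$ be coprime positive integers with $c\in S'$ and $c\ge d(F'+2e-2)$. Then $dS'+c\mathbb N$ is UM if and only if $S'$ is UM.

For $S'=\mathbb N$ the inequality is automatic, and Theorem 2.4 is the maximal theorem.

## 3. Levels and the gluing theorem

In this section $S=dS'+c\mathbb N$, where $c,d$ are coprime positive integers and $c\in S'$. Every integer is uniquely $dx+lc$ with $0\le l<d$, and it lies in $S$ exactly when $x\in S'$. Hence $F=dF'+(d-1)c$, and $S$ is symmetric exactly when $S'$ is. Putting $G(x)=\nu_{S'}(x/d)$, we have
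$$\nu_S(k)=\sum_{l=0}^{d-1}G(k-lc).\tag{1}$$
This decomposition by residues is also used for Apéry sets in [4].

The *levels* of an $S$-module $M$ are the $S'$-modules
$$M_j=\{x\in\mathbb Z:dx+jc\in M\},\qquad j\in\mathbb Z.$$
They satisfy $M_j\subset M_{j+1}$ and $M_{j+d}=M_j-c$. Also $\deg M=\sum_{j=0}^{d-1}\deg M_j$, where the degrees on the right are relative to $S'$. Finally,
$$\nu_M(k)=\sum_j\nu_{M_j}\big((k-jc)/d\big),\tag{2}$$
where $j$ runs over any $d$ consecutive integers.

**Lemma 3.1** Suppose that $S'$ is UM, $\deg M=0$ and $k\in\mathbb Z$. The sequence $k_j=k-jc+d\deg M_j$ has period $d$ and satisfies $k_{j+1}\ge k_j-c$. Let $x_0>\dots>x_{d-1}$ be its values, and put $y_l=x_l-(k-lc)$. Then
$$y_0\le\dots\le y_{d-1},\qquad\sum_ly_l=0,\qquad\nu_M(k)\le\sum_lG(x_l).$$

**Proof of Lemma 3.1**

The claims about $k_j$ follow from the two relations between levels. The values in one period are distinct modulo $d$. At some step the sequence passes from a value at least $x_l$ to a value at most $x_{l+1}$. Hence $x_l-x_{l+1}\le c$, which says $y_l\le y_{l+1}$. The sum of the $y_l$ is $d\deg M=0$. The last inequality is Lemma 2.1 for $S'$, applied to each term of (2). Q.E.D.

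**Proof of Theorem 2.4**

Write $\nu=\nu_{S'}$. For integers $p,t\ge0$ we have
$$\nu(p+t)-\nu(p)\ge\nu(t-e).\tag{3}$$
Indeed, $S'$ has an element in $(p,p+e]$, and we may add to it any element of $S'$ up to $t-e$.

Suppose that $S'$ is UM, and hence symmetric. Take $M$ and $k$ as in Lemma 3.1, and put
$$u_l=\lfloor x_l/d\rfloor,\qquad v_l=\lfloor(k-lc)/d\rfloor.$$
The numbers $x_l$ and the numbers $k-lc$ form complete residue systems modulo $d$ with the same sum. So $\sum u_l=\sum v_l$. By (1), it suffices to prove $\sum\nu(u_l)\le\sum\nu(v_l)$.

Call $l$ *short* if $u_l<v_l$ and *long* if $u_l>v_l$. Since $y$ is nondecreasing, short indices precede long ones. Therefore
$$u_i\ge u_j\quad\text{whenever $i$ is short and $j$ is long.}\tag{4}$$
Call $l$ *ordinary* if $v_l\le-e$ or $v_l\ge F'+e-1$. Consecutive $v_l$ differ by at least $F'+2e-2$, so at most one index is not ordinary.

A *move* takes a short $i$ and a long $j$, sets $t=\min(v_i-u_i,\ u_j-v_j)$, and replaces $u_i,u_j$ by $u_i+t,u_j-t$. Moves preserve (4).

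If $u\ne v$, some move brings an ordinary index to its target $v_l$. This is clear if there are ordinary indices of both kinds. Otherwise the exceptional index is the only one of its kind. Its distance from its target is then at least that of any index of the other kind, so any move will do.

It remains to show that such a move satisfies
$$\nu(u_j)-\nu(u_j-t)\le\nu(u_i+t)-\nu(u_i).\tag{5}$$
This is trivial if $u_j<0$ or $u_i\ge F'$, so assume $0\le u_j\le u_i<F'$. Then either $u_j-t\le-e$ or $u_i+t\ge F'+e-1$.

In the first case, the left side of (5) is at most $\nu(t-e)$, and (3) applies.

In the second case, symmetry shows that $(u_i,u_i+t]$ contains at most $\nu(F'-u_i-1)\le\nu(t-e)$ non-elements of $S'$. By symmetry and (3), the interval $(u_j-t,u_j]$ contains at least $\nu(t-e)$ non-elements. This proves (5). Finitely many moves take $u$ to $v$, so $S$ is UM.

Conversely, suppose that $S$ is UM. Then $S'$ is symmetric. If $S'$ is not UM, it has a violation $(L,t)$ with $0\le t<F'$. The $S$-module $M=dL+c\mathbb N$ has degree zero. Since $dt<c$, we get $\nu_M(dt)\ge\nu_L(t)>\nu(t)=\nu_S(dt)$, a contradiction. Q.E.D.

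The next corollary gives UM sets with arbitrarily many irredundant moduli.

**Corollary 3.2** Let $\beta_0<\dots<\beta_r$ be positive integers. Put $e_i=\gcd(\beta_0,\dots,\beta_i)$ and $n_i=e_{i-1}/e_i$. Suppose that $e_r=1$, that $n_i\beta_i\in\langle\beta_0,\dots,\beta_{i-1}\rangle$ for $1\le i\le r$, and that $n_i\beta_i<\beta_{i+1}$ for $1\le i<r$. Then $\{\beta_0,\dots,\beta_r\}$ is UM. In particular, the semigroup of every plane branch is UM, since its generators satisfy these conditions [11].

**Proof of Corollary 3.2**

Let $S_i=\langle\beta_0/e_i,\dots,\beta_i/e_i\rangle$, so $S_0=\mathbb N$. Then $S_{i+1}=dS_i+c\mathbb N$ with $d=n_{i+1}$ and $c=\beta_{i+1}/e_{i+1}\in S_i$. Induction gives
$$e_iF(S_i)=\sum_{j=1}^i(n_j-1)\beta_j-\beta_0,\qquad \beta_{i+1}>\sum_{j=1}^i(n_j-1)\beta_j+\beta_0.$$
The multiplicity of $S_i$ is $\beta_0/e_i$, and $c/d=\beta_{i+1}/e_i$. So Theorem 2.4 applies at each step. Q.E.D.

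## 4. Counting glued triples

A quadruple $(a,b,d,c)$ of positive integers is *admissible* if $\gcd(a,b)=\gcd(c,d)=1$, $c\in\langle a,b\rangle$, and $da,db,c\le N$. Write $A=da$ and $B=db$. Fix a sufficiently small absolute constant $\theta>0$, let $N$ be large, and set
$$n=\sqrt N,\qquad K=n^{\theta^2},\qquad H=n^\theta.$$
In Sections 4 and 5, both $U\ll V$ and $U=\widetilde O(V)$ mean $|U|\le K^{C}V$ for an absolute constant $C$. The symbol $O$ has its usual meaning. Because $\theta$ is small, each factor $K^C$ that occurs is less than $H^{1/2}$, and $H^{20}<n^{1/200}$.

An admissible quadruple is *balanced* if $n/K\le a,b,d\le Kn$ and $c\ge N/K^2$. In that case $A,B,c$ have size $n^2$, and $dab,dc$ have size $n^3$, up to factors $K^{O(1)}$.

Let $\bar b$ be the inverse of $b$ modulo $a$, let $\|\cdot\|$ denote distance to the nearest integer, and define
$$\Lambda=\{(r,j,l)\in\mathbb Z^3:\ r\equiv jB+lc\pmod A\}.$$
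A balanced quadruple is *generic* if the following conditions hold.

- **(G1)** $\Lambda$ has no nonzero point with $|r|\le Hn$ and $|j|,|l|\le\sqrt n/H$.
- **(G2)** $\Lambda$ has no nonzero point with $|r|,|j|,|l|\le n^{5/8}$.
- **(G3)** $\|q\bar b/a\|>n^{-1/16}$ for all integers $1\le q\le n^{1/32}$.

**Lemma 4.1** All but $O(n^5K^{-1}\log^2n)$ admissible quadruples are generic.

**Proof of Lemma 4.1**

To count unbalanced quadruples we may assume $a\le b$. Given $a$ and $b$, there are at most $N/b$ values of $d$ and at most $\min(N,3N^2/ab)$ values of $c$. Summing these bounds gives:

- $O(n^5K^{-1}\log n)$ quadruples with $a<n/K$, which include those with $d>Kn$;
- $O(n^5K^{-1}\log n)$ with $b>Kn$;
- $O(n^5K^{-1}\log^2n)$ with $d<n/K$;
- $O(n^5K^{-1})$ with $b\le Kn$ and $c<N/K^2$.

Now consider balanced quadruples. For given $a$ and $q$, at most $2an^{-1/16}+q$ residues $\bar b$ violate (G3). So (G3) fails for $\ll n^{5-1/32}$ quadruples.

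Assume (G3), and suppose that a point $(r,j,0)$ violates (G1) or (G2). Then $r=dq$ with $|q|\ll H$ and $q\bar b\equiv j\pmod a$. Thus $\|q\bar b/a\|\ll n^{-3/8}$, which forces $q=0$ and then $j=0$. So every offending point has $l\ne0$.

Fix $a,b,d,j$ and $l\neq0$. Let $\gamma=\gcd(l,A)$ and $\rho\ge|l|$. The congruence $lc\equiv r-jB\pmod A$ is solvable for $O(\rho/\gamma)$ values of $r$ with $|r|\le\rho$, and each gives $\ll\gamma$ values of $c$. Hence (G1) or (G2) fails for
$$\ll n^3\cdot\frac n{H^2}\cdot Hn+n^3\cdot n^{15/8}\ll\frac{n^5}H$$
further quadruples. Q.E.D.

**Lemma 4.2** The number of ordered glued triples in $[1,N]^3$ is $(576/\pi^4+o(1))N^{5/2}$.

**Proof of Lemma 4.2**

We first count admissible quadruples. Write $a=xn$ and $b=yn$. The pair $(a,b)$ contributes at most
$$3n^3\,\frac{\min(1,1/xy)}{\max(x,y)}.$$
This bound is decreasing in each variable and integrable over the positive quadrant. We may therefore restrict $(x,y)$ to a compact subset of the open quadrant, at the cost of an arbitrarily small multiple of $n^5$.

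For coprime $a,b$, the values of $c$ correspond bijectively to the nonzero integer points of the polygon
$$\alpha\ge0,\qquad0\le\beta<a,\qquad\alpha a+\beta b\le N.$$
Its area is $n^2f(xy)$, where $f(u)=1-u/2$ for $u\le1$ and $f(u)=1/(2u)$ for $u\ge1$. The variable $d$ runs up to $n/\max(x,y)$.

For fixed $m$, the proportion of $(d,\alpha,\beta)$ with $m\mid d$ and $m\mid\alpha a+\beta b$ tends to $m^{-2}$, uniformly in coprime $a,b$. For every $m$, at most $n^3/(m^2\max(x,y))$ pairs $(d,c)$ have both entries divisible by $m$. By Möbius inversion, the condition $\gcd(c,d)=1$ contributes a factor $6/\pi^2$. The condition $\gcd(a,b)=1$ contributes another. Since
$$\int_0^\infty\!\!\int_0^\infty\frac{f(xy)}{\max(x,y)}\,dx\,dy=2\int_0^\infty\frac{f(u)}{\sqrt u}\,du=\frac{16}3,$$
there are $(192/\pi^4+o(1))n^5$ admissible quadruples.

There are three positions for $c$ in an ordered triple, and the triple and the position determine the quadruple. If a triple arises in two positions from balanced quadruples, then $\gcd(c,a)$ or $\gcd(c,b)$ is at least $n/K$. Each of $a,b$ has at most $K^2$ such divisors, so this happens for $\ll n^4$ quadruples. Unbalanced quadruples are negligible by Lemma 4.1. Multiplying by three finishes the proof. Q.E.D.

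## 5. Proving the generic case

Fix a generic quadruple. Put $S'=\langle a,b\rangle$ and $S=\langle A,B,c\rangle=dS'+c\mathbb N$. The semigroup $S'$ is UM by the maximal theorem. The semigroup $S$ is symmetric, and $F<dab+dc$. We rule out violations with small $k$ first.

**Proposition 5.1** There is no violation $(M,k)$ with $0\le k\le n^3/H^3$.

**Proof of Proposition 5.1**

Suppose that $(M,k)$ is one. Let $X=M\cap(-\infty,k]$ and $m=\min X\ge0$.

*Step 1: we place $X$ in a nearby translate of $S$.* For $x\in X$ we have $x+S\subset M$ and $|M\setminus(x+S)|=x\le k$. So, with $z=x-m$, the symmetric difference of $S$ and $S+z$ has at most $2k$ elements. Write
$$z=iA+jB+lc,\qquad|j|\le a/2,\quad|l|\le d/2,$$
using $(0,0,0)$ when $z=0$.

The least elements of $S$ in the residue classes modulo $A$ are the numbers $j'B+l'c$ with $(j',l')\in[0,a)\times[0,d)$. For at least $A/4$ such pairs, $(j'+j,l'+l)$ lies in the same rectangle. In each corresponding class, $S$ and $S+z$ differ in $|i|$ elements. Hence $|i|A\le8k$.

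In particular $|i|\le b/2$, so the same argument modulo $B$ gives $|j|B\le8k$. It follows that $|l|c\le17k$.

Let $(i_*,j_*,l_*)$ be the coordinatewise minimum of these triples over $x\in X$. Put
$$x_*=m+i_*A+j_*B+l_*c,\qquad k'=k-x_*.$$
Then $0\le k'\le34k<\min(dab,dc)/2$. Every element of $X-x_*$ has a representation $iA+jB+lc$ with $i,j,l\ge0$. Each of the three coordinates vanishes in at least one of these representations.

Define
$$I=(X-x_*)+S,\qquad D=S\setminus I,\qquad\Delta=D\cap[0,k'].$$
Since $I+x_*\subset M$, comparing degrees gives $k\ge k'-|D|$. Also $\nu_M(k)=\nu_S(k')-|\Delta|$. The violation therefore implies
$$W:=|S\cap(k'-|D|,k']|>|\Delta|.\tag{6}$$
In particular $D\ne\Delta$.

*Step 2: we bound $|D|$.* Consider any nonnegative representation $(i,j,l)$ of an element of $D$. At most one of $iA,jB,lc$ exceeds $k'$. Otherwise the representation would dominate that of an element of $X-x_*$ whose remaining coordinate is zero.

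It follows that $i<2b$, $j<2a$ and $l<2d$. If not, one of the relations $bA=aB$ and $dc=\alpha A+\beta B$ (where $c=\alpha a+\beta b$) produces a representation with two terms exceeding $k'$. Note also that elements of $S\cap[0,k']$ have unique nonnegative representations, since $k'<\min(dab,dc)$.

Put $R=1+k'/n^2$, so $R\ll n/H^3$. Choose a representation for each element of $D\setminus\Delta$. Suppose that its largest term is $iA$; the other two cases are the same. Then $iA>k'/3$ and $jB,lc\le k'$. The triples
$$(i',\lfloor j/3\rfloor,\lfloor l/3\rfloor),\qquad0\le i'A\le k'/3,$$
are dominated by $(i,j,l)$, and they represent $\gg R$ distinct elements of $\Delta$.

Different pairs $(\lfloor j/3\rfloor,\lfloor l/3\rfloor)$ give disjoint sets of such elements. Each pair arises from $\ll n$ elements of $D\setminus\Delta$. Hence
$$|\Delta|\gg R,\qquad|D|\ll n|\Delta|/R.$$

*Step 3: we bound $W$.* Cover $(k'-|D|,k']$ by $u=\lceil|D|/(Hn)\rceil$ intervals of length $Hn$. Step 2 gives $u\le\lceil|\Delta|/R\rceil$, so $u\le|\Delta|$ and $u\ll|\Delta|/R$.

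The coordinates $j,l$ of an element of $S\cap[0,k']$ are $\ll R$. By (G1), two such elements in one interval differ by more than $\sqrt n/H$ in $j$ or in $l$.

If no interval contains two such elements, then $W\le u\le|\Delta|$. Otherwise $R\gg\sqrt n/H$, and each interval contains $\ll R^2H^2/n$ of them. Then
$$W\ll|\Delta|RH^2/n\ll|\Delta|/H.$$
Both conclusions contradict (6). Q.E.D.

For larger $k$ we compare $G$ with a convex function. Define
$$p(x)=\min\Big(1,\max\Big(0,\frac{x}{dab}\Big)\Big),\qquad P(x)=\int_0^xp.$$

**Lemma 5.2** Let $k$ and $y_0\le\dots\le y_{d-1}$ be integers, and put $Y=d^{-1}\sum|y_l|$. Then
$$\sum_l\big[G(k-lc+y_l)-G(k-lc)\big]=\frac1d\sum_l\big[P(k-lc+y_l)-P(k-lc)\big]+\widetilde O\big(n^{-1/32}(Y+n)\big).$$

**Proof of Lemma 5.2**

First consider an index with $|y_l|>n^{9/8}$. An integer $x$ lies in $S'$ exactly when the fractional part of $x\bar b/a$ is at most $x/ab$. By Dirichlet's theorem and (G3), there is a reduced fraction $q'/q$ with
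$$n^{1/32}<q\le n^{1/16},\qquad|\bar b/a-q'/q|\le q^{-2}.$$
Over $q$ consecutive integers $x$, the numbers $x\bar b/a$ lie within $1/q$ of $q$ equally spaced points modulo 1. So a block of $q$ consecutive integers starting at $x$ contains $q\,p(dx)+O(1)$ elements of $S'$.

Our interval has length $L=|y_l|/d\gg n^{1/8}$. Its error is therefore $O(L/q+q)\ll n^{-1/32}L$. These indices contribute an error $\ll n^{-1/32}Y$ in total.

The indices with $0<y_l\le n^{9/8}$ form an interval $[l_1,l_2)$. Their contribution to the left side is the number of points of $\Lambda$ in
$$\Omega=\{(r,j,l)\in\mathbb R^3:\ l_1\le l<l_2,\ \ k<r\le k+y_{\lfloor l\rfloor},\ \ 0\le j<a,\ \ jB\le r-lc\}.$$
For fixed $(r,l)$, the variable $j$ ranges over an interval of length $a\,p(r-lc)$. Replacing $l$ by $\lfloor l\rfloor$ changes $p$ by $\ll1/n$. Hence $\operatorname{vol}(\Omega)/A$ equals the corresponding main term, up to $\widetilde O(Y/n)$.

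The lattice $\Lambda$ has covolume $A$. By (G2) and Minkowski's second theorem, it has a fundamental domain of diameter $\ll A/n^{5/4}\ll n^{3/4}$.

Because $y$ is monotone, the permitted region of $(r,l)$ is bounded by a curve of length $\ll n^{9/8}$. The boundary of $\Omega$ lies in the product of this curve with $[0,a]$, together with three planar graphs of slope $\ll1$ over an $n^{9/8}\times d$ rectangle. The fundamental domains meeting the boundary thus have total volume $\ll n^{9/8}\cdot n\cdot n^{3/4}$. Dividing by $A$ gives a counting error $\ll n^{7/8}$.

The indices with $-n^{9/8}\le y_l<0$ are treated in the same way. Q.E.D.

**Proposition 5.3** There is no violation $(M,k)$ with $n^3/H^3\le k<F/2$.

**Proof of Proposition 5.3**

Suppose that $(M,k)$ is one. Take $k_j,x_l,y_l$ from Lemma 3.1, and put $Y=d^{-1}\sum|y_l|$.

*Step 1: $Y$ is small.* For $0\le\tau\le1$ let
$$x_l(\tau)=k-lc+\tau y_l,\qquad\Psi(\tau)=\sum_lP(x_l(\tau)).$$
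For each $\tau$, the sequence $x_l(\tau)$ decreases with $l$.

The numbers $Y_m=-\sum_{l<m}y_l$ are concave in $m$, vanish at $m=0$ and $m=d$, and have maximum $dY/2$. So $Y_m\ge\frac12Y\min(m,d-m)$. Summation by parts gives
$$-\Psi'(\tau)=\sum_{m=1}^{d-1}Y_m\big[p(x_{m-1}(\tau))-p(x_m(\tau))\big],\tag{7}$$
and every term is nonnegative.

Let $\ell=\min(k,dab,dc)/10\gg n^3/H^3$. Since $k<(dab+dc)/2$, the interval $J=(0,dab)\cap(k-dc,k)$ has length at least $10\ell$. Hence for $\gg n/H^3$ values of $m$, both $k-(m-1)c$ and $k-mc$ lie in $J$ at distance at least $\ell$ from its ends. Each such $m$ has $\min(m,d-m)\ge\ell/c\gg n/H^3$.

We have $|y_l|\le dc$, because $y_0\le0\le y_{d-1}$ and $x_{d-1}\le x_0$. Put $\tau_0=\ell/(dc)$, so that $H^{-3}\ll\tau_0\le1/10$. For $\tau\le\tau_0$ and $m$ as above, the points $x_{m-1}(\tau)$ and $x_m(\tau)$ lie in $[0,dab]$ and are at least $c/2$ apart. The corresponding bracket in (7) is thus $\gg1/n$.

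Therefore $-\Psi'(\tau)\gg nY/H^6$ on $[0,\tau_0]$, and so
$$\Psi(0)-\Psi(1)\ge dY/H^{10}.$$
By (1) and Lemmas 3.1 and 5.2,
$$0<\nu_M(k)-\nu_S(k)\le-Y/H^{10}+\widetilde O\big(n^{-1/32}(Y+n)\big).$$
It follows that $Y\le n^{39/40}$.

*Step 2: short intervals near $k$ contain many elements and many gaps.* Apply Lemma 5.2 with every $y_l$ equal to $d$. For integers $k'$ with $|k'-k|\le n^2$, it gives
$$\nu_S(k'+d)-\nu_S(k')=\sum_lp(k-lc)+\widetilde O(n^{31/32}).$$
The terms with $l\le k/2c$ sum to $\gg n/H^6$. The terms with $l\ge d/2$ are each at most $1/2$. Hence
$$n/H^7\le\nu_S(k'+d)-\nu_S(k')\le d-n/H^7.\tag{8}$$

*Step 3: the levels are nearly equal.* Since $\sum|y_l|=dY<c$, we have $x_l-x_{l'}>c$ whenever $l'\ge l+2$. The sequence $k_j$ falls by at most $c$ at each step, so it cannot skip a value on the way down. Thus, if $k_{j_0}=x_0$, then $k_{j_0+l}=x_l$ for $0\le l<d$. Put
$$L_l=M_{j_0+l},\qquad t_l=\frac{k-(j_0+l)c}{d}.$$
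Then $L_0\subset\dots\subset L_{d-1}$, and
$$\nu_M(k)=\sum_l\nu_{L_l}(t_l),\qquad d(t_l+\deg L_l)=k-lc+y_l.$$

Let $\mu=\lfloor d/2\rfloor$, $L=L_\mu$ and $k^*=k+y_\mu$. Then $d(t_l+\deg L)=k^*-lc$ for every $l$. Define
$$Z^-=\sum_{l<\mu}|L\setminus L_l|,\qquad Z^+=\sum_{l>\mu}|L_l\setminus L|,\qquad Z=Z^-+Z^+.$$
Since $\sum y_l=0$, we have $k^*-k=Z^--Z^+$. Since $y_\mu$ is a median,
$$Z=d^{-1}\sum_l|y_l-y_\mu|\le Y\le n^{39/40}.$$
Finally, put $V=\sum_l\nu_L(t_l)$. Lemma 2.1 for $S'$ and (1) give $V\le\nu_S(k^*)$. There are three cases.

*First case: for every $l$, all elements of $L\setminus L_l$ are at most $t_l$ and all elements of $L_l\setminus L$ exceed $t_l$.* Then
$$\nu_M(k)=V-Z^-\le\nu_S(k^*-Z^-)\le\nu_S(k),$$
a contradiction.

In the remaining cases we use $\nu_M(k)\le V+Z$ and $\nu_S(k)\ge\nu_S(k^*)-Z$. It is then enough to show that $V\le\nu_S(k^*)-2Z$.

*Second case: some $x\in L\setminus L_m$ exceeds $t_m$.* All the sets $L\setminus L_l$ with $l\le m$ are nonempty, so $m<Z$. Starting from $x$, subtract $a$ or $b$ for as long as it is possible to remain in $L$. Every number visited lies in $L\setminus L_m$. We therefore stop at some $x'>t_m-Z\max(a,b)$ for which $L\setminus\{x'\}$ is an $S'$-module.

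Since $\max(a,b)\ll c/d$, we have $x'>t_l$ for all but $\widetilde O(Z)$ indices $l$. For those $l$ with $x'>t_l$, Lemma 2.1 applied to $L\setminus\{x'\}$ gives $\nu_L(t_l)\le G(k^*-lc-d)$. For the others, this bound fails by at most one. By (8),
$$V\le\nu_S(k^*-d)+\widetilde O(Z)\le\nu_S(k^*)-n/H^7+\widetilde O(Z)\le\nu_S(k^*)-2Z.$$

*Final case: some $x\in L_m\setminus L$ is at most $t_m$.* Now $d-m\le Z$. Add $a$ or $b$ for as long as it is possible to remain outside $L$. Every number visited lies in $L_m\setminus L$. We stop at some $x'\le t_m+Z\max(a,b)$ for which $L\cup\{x'\}$ is an $S'$-module.

For all but $\widetilde O(Z)$ indices we have $x'\le t_l$, and then $\nu_L(t_l)+1\le G(k^*-lc+d)$. For the others, this bound fails by at most one. By (8),
$$V\le\nu_S(k^*+d)-d+\widetilde O(Z)\le\nu_S(k^*)-2Z.$$
Each case contradicts the violation. Q.E.D.

**Proof of Theorem 2.3**

By Lemma 2.2 and Propositions 5.1 and 5.3, every generic quadruple gives a UM triple. Lemma 4.1 then proves the first assertion with $\eta=\theta^2/3$. Every UM triple is glued [1], so the second assertion follows from Lemma 4.2. Q.E.D.

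## 6. The maximal theorem in weak order

We use the setting of [9]. Let $\Phi$ be an irreducible crystallographic root system, with simple roots $\alpha_i$, fundamental coweights $\check\omega_i$, Coxeter number $h$, and $\check\rho=\sum\check\omega_i$. Let $\Phi_j$ be the set of roots of height $j$.

The affine Weyl group $\widetilde W$ acts on the alcoves, and $\check\rho/h$ is an interior point of the fundamental alcove $\mathcal A$. An element $\widetilde w$ is *dominant* if $\widetilde w\mathcal A$ lies in the dominant chamber. Its *inversions* correspond to the hyperplanes $\langle x,\alpha\rangle=k$, with $\alpha\in\Phi$ and $k\in\mathbb Z$, that separate $\mathcal A$ from $\widetilde w\mathcal A$. The *weak order* is inclusion of inversion sets.

Let $b=th+r$ be a positive integer coprime to $h$, with $0<r<h$. The *Sommers region* is
$$\mathcal S(b)=\{x:\ \langle x,\alpha\rangle\ge-t\ \ (\alpha\in\Phi_r),\quad\langle x,\alpha\rangle\le t+1\ \ (\alpha\in\Phi_{h-r})\}.$$
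Thiel and Williams show that there is a unique $\widetilde w_b\in\widetilde W$ with $\widetilde w_b(\check\rho/h)=b\check\rho/h$, and that it maps $\mathcal S(b)$ onto $b\mathcal A$. In particular, $\mathcal S(b)$ is bounded, $\widetilde w_b$ is dominant, and $\widetilde w_b^{-1}(0)\in\mathcal S(b)$.

In type $A_{a-1}$, the dominant elements with $\widetilde w^{-1}(0)\in\mathcal S(b)$ correspond to the $(a,b)$-cores, and going up in weak order adds boxes. So the following statement, which is [9, Conjecture 6.14], contains the maximal theorem. Its type $A$ case is close to Fayers's alcove proof [5, §5].

**Theorem 6.1** If $\widetilde w$ is dominant and $\widetilde w^{-1}(0)\in\mathcal S(b)$, then $\widetilde w\le\widetilde w_b$ in weak order.

**Proof of Theorem 6.1**

Write $\widetilde w(x)=w(x-q)$, where $w$ lies in the finite Weyl group and $q\in\mathcal S(b)$. Put $\Gamma=\Phi_r\cup(-\Phi_{h-r})$. The inequalities defining $\mathcal S(b)$ say precisely that
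$$\langle\check\rho/h-q,\gamma\rangle\le b/h\qquad(\gamma\in\Gamma).$$
Hence the dominant point $z=\widetilde w(\check\rho/h)$ satisfies $\langle z,\gamma\rangle\le b/h$ for all $\gamma\in w\Gamma$.

Since $\mathcal S(b)$ is bounded and nonempty, every nonzero vector has positive inner product with some member of $\Gamma$. The same holds for $w\Gamma$. So for each $i$ there is $\gamma\in w\Gamma$ with $\langle\check\omega_i,\gamma\rangle>0$. This $\gamma$ is a positive root in which $\alpha_i$ has coefficient at least 1. As $z$ is dominant,
$$\langle z,\alpha_i\rangle\le\langle z,\gamma\rangle\le b/h.$$
Consequently $0<\langle z,\alpha\rangle\le\langle b\check\rho/h,\alpha\rangle$ for every positive root $\alpha$.

A hyperplane separating $\mathcal A$ from $\widetilde w\mathcal A$ has the form $\langle x,\alpha\rangle=k$ with $\alpha$ positive and $1\le k<\langle z,\alpha\rangle$. It therefore also separates $\mathcal A$ from $\widetilde w_b\mathcal A$. Q.E.D.

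## 7. Further Investigations

**The exceptional triples.** The number of exceptions in Theorem 2.3 is at least a constant times $N^2$. To see this, take coprime $a,b$ of opposite parity with $a<b<2a$, and consider the glued triple $(2a,2b,a+b)$.

Any representation of $2bj$ that uses $2a$ or $a+b$ forces $j\ge a$. So $M=S\setminus\{2bj:0\le j<a\}$ is a module of degree $-a$. But
$$\nu_M(a+b)\ge2>1=\nu_S(b),$$
so the triple is not UM by Lemma 2.1. The first member of this family is Aggarwal's example $(4,5,6)$.

An exact description of the exceptions remains open. We expect their number to be $N^{2+o(1)}$.

**Feng–Rao numbers.** These invariants arise in bounds for algebraic geometry codes. The number $E(S,r)$ is defined by
$$\min_{m\le m_1<\dots<m_r}\Big|S\cap\bigcup_i(m_i-S)\Big|=m+1-2g+E(S,r)\qquad(m\text{ large}).$$
For $M=\bigcup_i(S-m_i)$, the cardinality on the left is $\nu_M(0)-g=1-2g+\deg M$. Translating by $m$ gives
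$$E(S,r)=\min\{\deg M:\ \nu_M(0)\ge r\}.$$
The module $S-s_r$ shows that $E(S,r)\le s_r$. By Lemma 2.1, therefore, $S$ is UM exactly when $E(S,r)=s_r$ for every $r$.

This equality was proved for two generators in [3], so that result is equivalent to the maximal theorem. For telescopic semigroups it was proved for $r=2$ in [4], where it is also shown to fail for $\langle6,10,11\rangle$ and $r=3$. Theorem 2.3 and Corollary 3.2 give it for every $r$, for almost all glued triples and for all plane branch semigroups.

**Vandehey's error term.** Let $\Delta_m$ be the beta-set of positive integers of the form $m-is-jt$ with $i,j\ge0$. Let $\beta$ be an $(s,t)$-closed beta-set, and let $m$ be largest with $|\Delta_m|=|\beta|$. Theorem 4.2 of [10] says that the partition of $\beta$ is contained in that of $\Delta_{m+s}$. Section 6 of [10] conjectures that $s$ can be replaced by $s-w$, where $w$ is the number of residues of $\beta$ modulo $s$.

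This conjecture is false. For $(s,t)=(6,7)$ and $\beta=\{5,4,3,2\}$, we have $m=13$ and $w=4$. The partition of $\Delta_{15}=\{15,9,8,3,2,1\}$ is $(10,5,5,1,1,1)$, which does not contain the partition $(2,2,2,2)$ of $\beta$.

## References

[1] A. Aggarwal, When does the set of $(a,b,c)$-core partitions have a unique maximal element?, *Electron. J. Combin.* 22(2) (2015), P2.31; arXiv:1408.0550.

[2] J. Anderson, Partitions which are simultaneously $t_1$- and $t_2$-core, *Discrete Math.* 248 (2002), 237–243.

[3] M. Delgado, J. I. Farrán, P. A. García-Sánchez and D. Llena, On the weight hierarchy of codes coming from semigroups with two generators, arXiv:1306.2862.

[4] J. I. Farrán, P. A. García-Sánchez, B. A. Heredia and M. J. Leamer, The second Feng–Rao number for codes coming from telescopic semigroups, arXiv:1603.09301.

[5] M. Fayers, The $t$-core of an $s$-core, *J. Combin. Theory Ser. A* 118 (2011); arXiv:1007.1071.

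[6] J. Herzog, Generators and relations of abelian semigroups and semigroup rings, *Manuscripta Math.* 3 (1970), 175–193.

[7] J. Olsson and D. Stanton, Block inclusions and cores of partitions, *Aequationes Math.* 74 (2007), 90–110.

[8] V. L. Shchur, Exact properties of Frobenius numbers and fraction of the symmetric semigroups in the weak limit for $n=3$, arXiv:0811.3758.

[9] M. Thiel and N. Williams, Strange expectations, arXiv:1508.05293.

[10] J. Vandehey, Containment in $(s,t)$-core partitions, arXiv:0809.2134.

[11] O. Zariski, *The Moduli Problem for Plane Branches*, University Lecture Series 39, American Mathematical Society, 2006.
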